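\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal C}
\newcommand{\me}{\mathcal E}
\newcommand{\mw}{\mathcal W}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Damped swarming models without symmetry]{Damped Euler and Vlasov equations with non-local forces, without symmetry: Critical thresholds, monokinetic closure and large-time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the damped swarming model with potential $W(x)=-|x|+|x|^2/2$ in dimension $d\ge2$ at the particle, kinetic and hydrodynamic levels. For irrotational flows we find the exact condition on the initial velocity which gives a global classical solution for every density. In the overdamped regime, kinetic solutions become monokinetic at an explicit exponential rate. The main result concerns this regime in the plane. Although the energy has many singular steady states, every bounded compactly supported kinetic datum, and every hydrodynamic datum satisfying the threshold condition, converges to one explicit profile. No symmetry, diffusion or closeness to equilibrium is assumed. As a consequence, the mean-field limit holds uniformly for all times.
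\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pressureless Euler system with damping and non-local forces
\begin{equation}\label{euler}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_tu+u\cdot\nabla u=-u-\nabla W\star\rho,\qquad W(x)=-|x|+\frac{|x|^2}{2},
\end{aligned}
\end{equation}
for $(t,x)\in\R_+\times\R^d$, $d\ge2$. We consider it together with the kinetic equation
\begin{equation}\label{vlasov}
\pa_tf+v\cdot\nabla_xf=\nabla_v\cdot\big((v+\nabla W\star\rho)f\big),\qquad \rho=\int f\,dv,
\end{equation}
and the particle system
\begin{equation}\label{part}
x_i''+x_i'=-\frac{M_0}{N}\sum_{j\ne i}\nabla W(x_i-x_j),\qquad 1\le i\le N.
\end{equation}
Both \eqref{euler} and \eqref{part} are special cases of \eqref{vlasov}, with $f=\rho\,\delta(v-u)$ and $f=\frac{M_0}N\sum_i\delta_{(x_i,x_i')}$ respectively. The initial measure $f_0$ always has finite second moments, and we put
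\[
M_0:=\int df_0>0,\qquad \Gamma:=\frac1{M_0}\int(x+v)\,df_0 .
\]
The dynamics depends on the roots of $\lambda^2+\lambda+M_0=0$. As in \cite{CCZ}, we speak of Cases A, B and C when $M_0<\frac14$, $M_0=\frac14$ and $M_0>\frac14$. The first two form the overdamped regime, in which the roots are
\[
\lambda_1=\frac{-1+\sqrt{1-4M_0}}2,\qquad \lambda_2=\frac{-1-\sqrt{1-4M_0}}2 .
\]
After rescaling time, this is the regime of unit mass and friction coefficient at least $2$.

In models of collective behavior, \eqref{euler} is obtained from \eqref{vlasov} by postulating that the velocity distribution is monokinetic \cite{CDP}. Rigorous derivations of such systems start from nearly monokinetic data and last as long as the limit is smooth \cite{CC,S}. For kinetic data, the mean-field limit on bounded time intervals is known for weakly singular forces \cite{D,HJ}. It was recently obtained for the Coulomb force in the plane \cite{DJ} and, for short times, in three dimensions \cite{HL}.

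The study of critical thresholds for Euler--Poisson equations began in \cite{ELT}. For $d=1$, where $-|x|$ is the Coulomb potential, Carrillo, Choi and Zatorska \cite{CCZ} solved \eqref{euler} explicitly. They found the sharp threshold and proved that global classical solutions converge to a uniform density on an interval. In higher dimensions, sharp results for the Coulomb force with quadratic confinement have been obtained under radial symmetry \cite{CS1}.

Convergence to equilibrium for damped Euler systems was proved in \cite{CCT} by means of displacement convexity. For $W$ as in \eqref{euler}, that convexity is lost when $d\ge2$. Already in the plane there are steady states carried by finite sets, segments and circles, so the dissipation of energy does not identify the limit. The minimizers are known explicitly \cite{CH,CS2,FM}. The question is whether a dynamics with inertia and without noise finds them.

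We work with one notion of solution for all three models. Let $K(z)=z/|z|$, with $K(0)=0$. A \emph{Lagrangian solution} is a measurable family of curves $\eta(\cdot,z)\in W^{2,\infty}_{\rm loc}$, indexed by a measure space $(Z,m)$ of total mass $M_0$, such that
\begin{equation}\label{lag}
\eta''(t,z)+\eta'(t,z)=-\int_Z\big(\eta(t,z)-\eta(t,y)-\kappa(t,z,y)\big)\,m(dy).
\end{equation}
Here $\kappa$ is antisymmetric in $(z,y)$, $|\kappa|\le1$, and $\kappa=K(\eta(t,z)-\eta(t,y))$ whenever the two points differ. We write $f(t)$ for the image of $m$ under $(\eta,\eta')$, and $\rho(t)$ for its first marginal. Smoothing $K$ and extracting a weak-$*$ limit of the forces shows that \eqref{part} has such a solution for all initial data. A solution is \emph{regular} if $\|\rho(t)\|_{L^\infty}$ is locally bounded in time.

A \emph{classical solution} of \eqref{euler} starts from $\rho_0\in L^\infty$. Its velocity is $\mc^1$, solves the second equation on all of $\R^d$, and has bounded gradient on compact time intervals. Its density is transported by the flow of $u$.

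When $M_0\le\frac14$, the relevant condition on a velocity field is
\begin{equation}\label{thr}
u_0\in\mc^1(\R^d;\R^d),\qquad\nabla u_0\in L^\infty,\qquad \sym\nabla u_0\ge\lambda_2I .
\end{equation}
We call $f_0$ \emph{admissible} if there are a field $u_0$ satisfying \eqref{thr} and a finite measure $\nu$ on $\R^d$ such that
\begin{equation}\label{adm}
\int\varphi\,df_0\le\iint\varphi\big(x,u_0(x)+\alpha\big)\,dx\,\nu(d\alpha)\qquad\mbox{for all }\varphi\ge0 .
\end{equation}
There are two main examples.
\begin{itemize}
\item Hydrodynamic data $\rho_0\,\delta(v-u_0)$ with $\rho_0\in L^\infty$ and \eqref{thr}. Take $\nu=\|\rho_0\|_{L^\infty}\delta_0$.
\item All functions with $\int\|f_0(\cdot,v)\|_{L^\infty}dv<\infty$, in particular all bounded functions of compact support. Take $u_0=0$. No threshold condition is imposed on these data.
\end{itemize}

The argument is organized as follows. Section 2 contains the estimates along characteristics. In Section 3 we show that \eqref{thr} is a sharp threshold (Theorem \ref{thm_thr}) and justify the monokinetic closure (Theorem \ref{thm_mono}). Section 4 contains the main result, Theorem \ref{thm_main}: in the plane, every admissible datum converges to $f_\infty=\rho_\infty\otimes\delta_{v=0}$, where
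\begin{equation}\label{profile}
\rho_\infty(x)=\frac{2M_0}{\pi^2}\Big(\frac{\pi^2}{16}-|x-\Gamma|^2\Big)^{-1/2}\quad\mbox{on}\quad\Omega_\infty:=\Big\{|x-\Gamma|<\frac\pi4\Big\}.
\end{equation}
Corollary \ref{cor_mf} then derives \eqref{euler} and \eqref{vlasov} from \eqref{part} uniformly in time. Section 5 treats Case C for data of low energy. Existence and stability are proved in Appendix A.

The key estimate says that the Jacobian of a stream of characteristics grows wherever the potential $|x|^{-1}\star\rho$ is large, and can never decay faster than a fixed exponential. Since the swarm is confined, this potential is finite almost everywhere for some limit measure. In the plane, only one steady state has this property.

Several ingredients have precedents. Invariant cones for overdamped second-order systems appear in \cite{BM}. For first-order flows, the Jacobian or the entropy is used to identify limits in \cite{BLL,CSa}. The instability of thin steady states is the fattening mechanism of \cite{BCLR}. The comparison of a steady state with its small rotations is modelled on \cite{CS2}, where it is applied to local minimizers.

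The results have three limitations. For $d\ge3$ we prove convergence only for rotation invariant data. In Case C we prove it only below an energy level. Finally, the method does not apply to the Coulomb potential in dimension $d\ge2$, whose Hessian is not bounded above.

\section{Estimates along the characteristics}

For a measure $\rho$ of mass $M_0$ we set
\[
F[\rho](x)=\int\big(x-y-K(x-y)\big)\rho(dy),\qquad V[\rho](x)=\int\frac{\rho(dy)}{|x-y|},
\]
and $Q[\rho]=\nabla K\star\rho$, where $\nabla K(z)=(I-K(z)\otimes K(z))/|z|$. The argument $\rho$ is omitted when it is clear. We write $\mw_p$ for the Wasserstein distances. For $z\ne0$ we have the elementary inequalities
\begin{gather}
|K(z)-K(\bar z)|\le\frac{2|z-\bar z|}{|z|},\label{K1}\\
0\le|z+p|+|z-p|-2|z|\le\min\Big\{2|p|,\frac{|p|^2}{|z|}\Big\}.\label{K2}
\end{gather}
By \eqref{K1} and dominated convergence, $F$ is differentiable at every point where $V$ is finite. At such a point
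\begin{equation}\label{hess}
\nabla F=M_0I-Q,\qquad Q=Q^T\ge0,\qquad\tr Q=(d-1)V .
\end{equation}
For a regular solution, $V$ and $Q$ are continuous in $(t,x)$ and bounded on compact time intervals. Indeed, since $d\ge2$, the region $|x-y|<s$ contributes at most $Cs\|\rho\|_{L^\infty}$ to them. The characteristic equation
\begin{equation}\label{char}
\eta''+\eta'=-F(t,\eta)
\end{equation}
then has a global $\mc^1$ flow.

Two facts hold for all Lagrangian solutions. First, a difference $D$ of two curves satisfies $D'=0$ almost everywhere on $\{D=0\}$, so $|D|'=\kappa\cdot D'$ almost everywhere. Hence
\begin{equation}\label{energy}
\frac{d}{dt}\me(f)=-\int|v|^2df,\qquad\me(f):=\frac12\int|v|^2df+\frac12\int W\star\rho\,d\rho .
\end{equation}
Second, the centre of mass $c(t)$ solves $c''+c'=0$ and tends to $\Gamma$. The curve $y=\eta-c$ satisfies $|y''+y'+M_0y|\le M_0$. Therefore
\begin{equation}\label{conf}
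|y(t,z)|+|y'(t,z)|\le C_0+C_0e^{-\theta t}\big(|y(0,z)|+|y'(0,z)|\big),
\end{equation}
where $C_0,\theta>0$ depend only on $M_0$. In particular the orbit $\{f(t)\}$ is relatively compact for $\mw_2$, and its limit points are supported in $\{|x-\Gamma|+|v|\le C_0\}$. The kinetic energy is integrable in time by \eqref{energy}, and it is Lipschitz by \eqref{lag} and \eqref{conf}. Thus
\begin{equation}\label{kin0}
\int|v|^2df(t)\to0\quad\mbox{as }t\to\infty .
\end{equation}

In the rest of this section we fix $0<M\le\frac14$, and $\lambda_2\le\lambda_1<0$ denote the roots of $\lambda^2+\lambda+M=0$. We shall take $M=M_0$ everywhere except in Section 5.

\begin{lemma}\label{lem_cone}
Let $D$ be a $\mc^2$ curve with $(D''+D'+MD)\cdot D\ge0$ and $D(0)\ne0$. Let $\lambda\in\{\lambda_1,\lambda_2\}$. If $D'\cdot D\ge\lambda|D|^2$ at $t=0$, then this inequality holds for all $t\ge0$, and $|D(t)|\ge e^{\lambda t}|D(0)|$.
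\end{lemma}

\begin{proof}
Put $r=|D|$. While $r>0$ we have $rr''=D''\cdot D+|D'|^2-(r')^2\ge D''\cdot D$. If $\bar\lambda$ is the other root, it follows that
\[
(r'-\lambda r)'-\bar\lambda(r'-\lambda r)=r''+r'+Mr\ge0 .
\]
So $r'\ge\lambda r$, and $r$ never vanishes.
\end{proof}

The lemma applies to the difference of two characteristics which stay in a convex set where $\nabla F\le MI$. It also applies to solutions of the linearized equation along such a characteristic.

By a \emph{stream} we mean the family $\eta(t,x)$ of solutions of \eqref{char} with initial values $(x,u_0(x))$, where $u_0$ satisfies \eqref{thr}. We set $Y=\nabla_x\eta$ and $J=\det Y$.

\begin{lemma}\label{lem_jac}
Suppose that $P:=MI-\nabla F\ge0$ along one characteristic of a stream. Then, along this characteristic, $J>0$, $\sym(Y'Y^{-1})\ge\lambda_2I$, and
\begin{equation}\label{jac}
J(t+2)\ge e^{2d\lambda_2}J(t)\Big(1+\int_t^{t+1}\tr P\,ds\Big)\qquad\mbox{for all }t\ge0 .
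\end{equation}
\end{lemma}

\begin{proof}
We have $Y''+Y'+MY=PY$. Lemma \ref{lem_cone}, applied to $D=Ye$ for each $e\ne0$, gives the first two assertions. The matrix $B=Y'Y^{-1}-\lambda_2I$ solves
\[
B'=-B^2+\sqrt{1-4M}\,B+P .
\]
Let $b=\tr B$. Since $\sym B\ge0$, we have $b\ge0$ and $\tr B^2\le\tr(\sym B)^2\le b^2$. Hence $b'+b^2\ge\tr P$.

The function $j=e^{-d\lambda_2t}J$ satisfies $j'=bj$. It follows that
\[
j'\ge0,\qquad j''\ge(\tr P)\,j\ge0 .
\]
Thus $j'(s)\ge j(t)\int_t^{t+1}\tr P$ for $s\ge t+1$. Integrating over $[t+1,t+2]$ gives \eqref{jac}.
\end{proof}

\begin{proposition}\label{prop_limit}
Let $f$ be a global regular solution whose datum satisfies \eqref{thr}--\eqref{adm}. Suppose that a closed convex set $\mathcal K$ contains $\supp\rho(t)$ for all $t\ge0$, and that $\nabla F\le MI$ on $\R_+\times\mathcal K$. Then there are times $t_k\to\infty$ such that $\rho(t_k)\to\mu$ in $\mw_2$, where $\mu$ has compact support and centre $\Gamma$, and
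\begin{equation}\label{fat}
F[\mu]=0\ \mbox{ on }\supp\mu,\qquad V[\mu]<\infty\quad\mu\mbox{-almost everywhere}.
\end{equation}
\end{proposition}

\begin{proof}
Label the characteristic issued from $(x,u_0(x)+\alpha)$ by $(x,\alpha)$. In these labels $f_0$ is a measure $m\le dx\otimes\nu$, and each $\alpha$ defines a stream. By Lemma \ref{lem_cone}, the map $x\mapsto\eta(t,x,\alpha)$ is injective on the set of those $x$ whose characteristics stay in $\mathcal K$. The inequality $\log s\le s$, a change of variables and \eqref{conf} give
\[
\int\log J(t)\,dm\le\int\big(Je^{-|\eta|^2}+|\eta|^2\big)dm\le\pi^{d/2}\nu(\R^d)+C ,
\]
uniformly in $t$. Iterating \eqref{jac}, we obtain
\[
\sum_{k=0}^{n-1}\int\log\Big(1+\int_{2k}^{2k+1}\tr P\,ds\Big)dm\le2d|\lambda_2|\,n+C .
\]
By \eqref{hess}, $V\le\tr P+dM_0$. So there are times $t_k\to\infty$ and a constant $C_1$ with
\begin{equation}\label{logV}
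\int\log\Big(1+\int_{t_k}^{t_k+1}V[\rho(s)](\eta(s))\,ds\Big)dm\le C_1 .
\end{equation}
After extraction, $\rho(t_k)\to\mu$ in $\mw_2$. By \eqref{kin0}, the quantity $\sup_{0\le s\le1}|\eta(t_k+s)-\eta(t_k)|$ tends to zero in $L^2(m)$.

In \eqref{logV}, replace the kernel $|z|^{-1}$ by the smaller kernel $(|z|+\delta)^{-1}$, which is bounded and Lipschitz. Let first $k\to\infty$ and then $\delta\to0$. This gives $\int\log(1+V[\mu])\,d\mu\le C_1$. In particular $\mu$ has no atoms, so $F[\mu]$ is continuous.

Finally, let $\xi\in\mc_c^\infty(\R^d;\R^d)$. Then
\[
\frac{d}{dt}\int\xi\cdot v\,df=\int\big(v\cdot\nabla\xi\,v-\xi\cdot v\big)df-\int\xi\cdot F\,d\rho ,
\]
where
\[
\int\xi\cdot F\,d\rho=\frac12\iint\big(\xi(x)-\xi(y)\big)\cdot\big(x-y-K(x-y)\big)\,\rho(dx)\rho(dy).
\]
The last integrand is continuous and grows at most linearly. We integrate over $[t_k,t_k+1]$ and use \eqref{kin0} to find $\int\xi\cdot F[\mu]\,d\mu=0$. This proves \eqref{fat}.
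\end{proof}

\section{Sharp critical thresholds and monokinetic closure}

In this section we ask which initial velocities produce a global classical solution of \eqref{euler} whatever the density. All densities are bounded, with mass $M_0$ and finite second moment.

\begin{proposition}\label{prop_sub}
Let $M_0\le\frac14$ and let $u_0$ satisfy \eqref{thr}. For every density $\rho_0$, system \eqref{euler} has a unique global classical solution. It satisfies
\[
\sym\nabla u\ge\lambda_2I,\qquad\|\rho(t)\|_{L^\infty}\le e^{-d\lambda_2t}\|\rho_0\|_{L^\infty}.
\]
\end{proposition}

\begin{proof}
Theorem \ref{thm_ex} provides a global regular solution. By \eqref{hess} and Lemma \ref{lem_cone}, its stream satisfies
\begin{equation}\label{expand}
|\eta(t,x)-\eta(t,y)|\ge e^{\lambda_2t}|x-y|\qquad\mbox{for all }x,y\in\R^d .
\end{equation}
Hence $\eta(t,\cdot)$ is a $\mc^1$ diffeomorphism of $\R^d$, and the density bound follows. The field $u=\eta'\circ\eta^{-1}$ is $\mc^1$ and solves \eqref{euler}. Its gradient $Y'Y^{-1}$ is bounded on compact time intervals, and Lemma \ref{lem_jac} gives the lower bound. Every classical solution is a regular Lagrangian solution, so uniqueness follows from Proposition \ref{prop_stab}.
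\end{proof}

For the converse, let $\phi$ solve $\phi''+\phi'+M_0\phi=0$ with $\phi(0)=1$ and $\phi'(0)=q$.

\medskip
\noindent$\bullet$ {\bf Case A}: $(\lambda_1-\lambda_2)\phi=(q-\lambda_2)e^{\lambda_1t}+(\lambda_1-q)e^{\lambda_2t}$. There is a positive zero if $q<\lambda_2$.

\noindent$\bullet$ {\bf Case B}: $\phi=(1+(q+\frac12)t)e^{-t/2}$. There is a positive zero if $q<\lambda_2=-\frac12$.

\noindent$\bullet$ {\bf Case C}: $\phi$ oscillates, so there is a positive zero for every $q$.

\begin{proposition}\label{prop_sup}
Let $u_0=\nabla S_0$ be $\mc^1$ with bounded gradient. Suppose that $\nabla u_0(a)e=q_0e$ for a point $a$ and a unit vector $e$. In Cases A and B suppose also that $q_0<\lambda_2$. Then every density has a translate $\rho_0$ for which \eqref{euler} has no global classical solution.
\end{proposition}

\begin{proof}
Choose $q>q_0$ so that $\phi$ has a zero $T>0$. Integration by parts gives
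\begin{equation}\label{index}
\int_0^Te^t\big((\phi')^2-M_0\phi^2\big)dt=-q .
\end{equation}
Fix $\delta>0$ so small that
\[
S_0(a+\delta e)+S_0(a-\delta e)-2S_0(a)-q\delta^2=:-c_0<0 .
\]
Let $\bar\rho$ be the given density, and assume that the solution with $\rho_0=\bar\rho(\cdot-Re)$ is global for every $R>0$.

The matrix $\omega=Y^TY'-(Y')^TY$ solves $\omega'=-\omega$ and vanishes initially, so $u$ remains irrotational. We can therefore write $e^tu=\nabla S$, where $S(0)=S_0$ and
\[
\pa_tS+e^t\Big(\frac{|u|^2}2+W\star\rho\Big)=0 .
\]
Since $u\cdot\xi'-\frac12|u|^2\le\frac12|\xi'|^2$, every $\mc^1$ path $\xi$ satisfies
\[
S(T,\xi(T))\le S_0(\xi(0))+\int_0^Te^t\Big(\frac{|\xi'|^2}2-(W\star\rho)(t,\xi)\Big)dt ,
\]
with equality on characteristics. Add these inequalities for $\xi=\eta(\cdot,a)\pm\delta\phi e$, and subtract twice the equality for $\eta(\cdot,a)$. The three paths have the same endpoint, so \eqref{index} and \eqref{K2} yield
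\begin{equation}\label{contra}
c_0\le C\int_0^T\!\!\int\min\Big\{1,\frac1{|D_R(t,x)|}\Big\}\bar\rho(x)\,dx\,dt ,
\end{equation}
where $D_R(t,x)=\eta(t,x+Re)-\eta(t,a)$ and $C$ does not depend on $R$.

Now $|D_R''+D_R'+M_0D_R|\le2M_0$. Take a sequence $R\to\infty$ along which $u_0(Re)/R$ converges. For every $x$, the function $e\cdot D_R/R$ tends to one and the same solution $\psi$ of $\psi''+\psi'+M_0\psi=0$, with $\psi(0)=1$. This function has finitely many zeros in $[0,T]$. So the right-hand side of \eqref{contra} tends to zero by dominated convergence, a contradiction.
\end{proof}

Together, the two propositions give the following result.

\begin{theorem}\label{thm_thr}
Let $d\ge2$, and let $u_0$ be an irrotational $\mc^1$ field with bounded gradient.

\noindent{\bf Cases A and B:} System \eqref{euler} has a global classical solution for every density of mass $M_0$ if and only if $\nabla u_0\ge\lambda_2I$ everywhere.

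\noindent{\bf Case C:} There is always a density of mass $M_0$ for which no global classical solution exists.

In Cases A and B, condition \eqref{thr} is also sufficient for rotational fields, with no restriction on the size of the vorticity.
\end{theorem}

\begin{remark}
The constant $\lambda_2$ does not depend on the dimension. It is the value taken by the one-dimensional threshold of \cite{CCZ} as the local density tends to zero.
\end{remark}

The other root gives the rate at which a kinetic solution becomes hydrodynamic.

\begin{theorem}\label{thm_mono}
Let $d\ge2$, $M_0\le\frac14$, and let $f$ be a global regular solution. There is a $\mc^1$ field $U$ on $\R_+\times\R^d$ such that
\[
\pa_tU+U\cdot\nabla U=-U-\nabla W\star\rho,\qquad\sym\nabla U\ge\lambda_1I ,
\]
and
\begin{equation}\label{mono}
\int|v-U(t,x)|^2df(t)\le e^{2\lambda_2t}\int|v|^2df_0 .
\end{equation}
\end{theorem}

\begin{proof}
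Consider the stream of \eqref{char} with zero initial velocity. Since $\lambda_1<0$, Lemma \ref{lem_cone} applies to it with $\lambda=\lambda_1$. As in Proposition \ref{prop_sub}, this stream defines a field $U$ with the first two properties.

Along any characteristic, $w=\eta'-U(t,\eta)$ solves $w'=-w-w\cdot\nabla U$. Hence
\[
\tfrac12(|w|^2)'\le-(1+\lambda_1)|w|^2=\lambda_2|w|^2 ,
\]
and $w(0)=\eta'(0)$. Integration against $f_0$ gives \eqref{mono}.
\end{proof}

The mean velocity minimizes the variance. Thus the right-hand side of \eqref{mono} also bounds the integral of the trace of the pressure tensor, which is the term discarded in the monokinetic closure.

\section{Asymptotic behavior}

From now on $d=2$, unless stated otherwise.

\begin{theorem}\label{thm_main}
Let $M_0\le\frac14$ and let $f_0$ be admissible. Then \eqref{vlasov} has a unique global Lagrangian solution $f(t)$, and
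\[
\lim_{t\to\infty}\mw_2\big(f(t),f_\infty\big)=0 ,
\]
where $f_\infty=\rho_\infty\otimes\delta_{v=0}$ is given by \eqref{profile}. If $f_0$ has compact support, then $\supp f(t)$ converges to $\overline\Omega_\infty\times\{0\}$ in the Hausdorff distance.
\end{theorem}

In particular, all planar solutions in Proposition \ref{prop_sub} satisfy $\rho(t)\to\rho_\infty$ and $\int\rho|u|^2dx\to0$.

We first collect some properties of the profile. By translation we take $\Gamma=0$. We regard $V[\mu]$ as the restriction to a plane of a Newtonian potential in $\R^3$, and use three classical facts \cite{L}.
\begin{itemize}
\item[(P1)] If $\mu$ has compact support and $V[\mu]\le C$ holds $\mu$-almost everywhere, then $V[\mu]\le C$ everywhere.
\item[(P2)] If $\mu$ and $\sigma$ have finite Newtonian energy and $\int V[\mu-\sigma]\,d(\mu-\sigma)=0$, then $\mu=\sigma$.
\item[(P3)] The density $\sigma_R=\frac{M_0}{2\pi R}(R^2-|x|^2)^{-1/2}$ on the disc $B_R$ has mass $M_0$. Its potential equals $\frac{\pi M_0}{2R}$ for $|x|\le R$, and $\frac{M_0}R\arcsin\frac R{|x|}$ for $|x|>R$.
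\end{itemize}
For measures of equal mass we also use the energy distance $\dd$, defined by
\begin{align*}
\dd(\mu,\sigma)^2&:=-\iint|x-y|\,d(\mu-\sigma)(x)\,d(\mu-\sigma)(y)\\
&\phantom{:}=\frac12\int_{\mathbb S^1}\int_\R\big((\mu-\sigma)\{x\cdot e\le s\}\big)^2ds\,de .
\end{align*}
The second expression follows from $|z|=\frac14\int_{\mathbb S^1}|z\cdot e|\,de$. It shows that $\dd$ is a metric which is invariant under rotations.

\begin{lemma}\label{lem_min}
The critical points of $\Phi_\infty:=W\star\rho_\infty$ are exactly the points of $\overline\Omega_\infty$, and all of them are global minima. Moreover, $f_\infty$ is the only minimizer of $\me$ among measures with mass $M_0$ and centre of mass $0$.
\end{lemma}

\begin{proof}
We have $\rho_\infty=\sigma_{\pi/4}$. By (P3), $\Delta\Phi_\infty=2M_0-V[\rho_\infty]$ vanishes in the closed disc and is positive outside it. Since $\Phi_\infty$ is radial and $\mc^1$, the first assertion follows.

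If $\mu$ has the same mass and centre as $\rho_\infty$, then
\[
\me(\mu\otimes\delta_0)-\me(f_\infty)=\int\Phi_\infty\,d(\mu-\rho_\infty)+\frac12\dd(\mu,\rho_\infty)^2 .
\]
Both terms are nonnegative, and the second vanishes only for $\mu=\rho_\infty$.
\end{proof}

The next result classifies the steady states produced by Proposition \ref{prop_limit}. It assumes neither minimality nor stability.

\begin{proposition}\label{prop_rigid}
Let $\mu$ be a compactly supported measure on $\R^2$ with mass $M_0$ and centre $0$. If $\mu$ satisfies \eqref{fat}, then $\mu=\rho_\infty$.
\end{proposition}

\begin{proof}
$\bullet$ {\bf Step 1} (Vanishing of the Hessian). Let $x\in\supp\mu$ be a point with $V(x)<\infty$ and $\nabla F(x)\ne0$. Let $e_0$ be a unit eigenvector of the symmetric matrix $\nabla F(x)$ with nonzero eigenvalue. Since $F$ vanishes on the support,
\[
(y-x)\cdot e_0=o(|y-x|)\qquad\mbox{as }y\to x,\ y\in\supp\mu .
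\]
Hence $x$ belongs to one of the closed sets
\[
G_{e,n}=\Big\{x\in\supp\mu:\ |(y-x)\cdot e|\le\tfrac12|y-x|\ \mbox{ for all }y\in\supp\mu\cap B_{1/n}(x)\Big\},
\]
where $n\ge1$ and $e$ runs over a countable dense subset of $\mathbb S^1$.

Let $G$ be a Borel subset of $G_{e,n}$ of diameter less than $1/n$. For $x,y\in G$ we have $|x-y|\le2|(x-y)\cdot e^\perp|$. If $\tau$ is the image of $\mu|_G$ under $x\mapsto s=x\cdot e^\perp$, then for $x\in G$
\[
V(x)\ge\frac12\int\frac{\tau(d\bar s)}{|s-\bar s|}=\frac12\int_0^\infty\frac{\tau([s-r,s+r])}{r^2}\,dr .
\]
By the differentiation theorem for measures on the line, $\liminf_{r\to0}r^{-1}\tau([s-r,s+r])>0$ for $\tau$-almost every $s$. The last integral therefore diverges for $\mu$-almost every $x\in G$, and \eqref{fat} forces $\mu(G)=0$.

It follows that $\nabla F=0$ holds $\mu$-almost everywhere. By \eqref{hess},
\begin{equation}\label{flat}
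Q=M_0I\quad\mbox{and}\quad V=2M_0\qquad\mu\mbox{-almost everywhere}.
\end{equation}
In particular $\mu$ has finite Newtonian energy.

$\bullet$ {\bf Step 2} (Radial symmetry). Let $R_\vartheta$ be the rotation by the angle $\vartheta$, and let $\mu_\vartheta$ be the image of $\mu$ under it. Then
\[
\dd(\mu,\mu_\vartheta)^2=\iint\big(|x-R_\vartheta y|+|x-R_{-\vartheta}y|-2|x-y|\big)\,\mu(dx)\mu(dy).
\]
Since $R_{\pm\vartheta}y=y\pm\vartheta y^\perp+O(\vartheta^2)$, inequality \eqref{K2} bounds the absolute value of the integrand by $C\vartheta^2(1+|x-y|^{-1})$. Dominated convergence gives
\[
\lim_{\vartheta\to0}\frac{\dd(\mu,\mu_\vartheta)^2}{\vartheta^2}=\int\Big(y^\perp\cdot Q(y)y^\perp-y\cdot(K\star\mu)(y)\Big)\mu(dy).
\]
The first term in the integrand equals $M_0|y|^2$ by \eqref{flat}. So does the second, because $F(y)=M_0y-(K\star\mu)(y)=0$ on the support. Hence $\dd(\mu,\mu_\vartheta)=o(\vartheta)$. For any fixed $\vartheta$, the triangle inequality now gives
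\[
\dd(\mu,\mu_\vartheta)\le n\,\dd(\mu,\mu_{\vartheta/n})\to0\qquad\mbox{as }n\to\infty .
\]
Thus $\mu$ is radial.

$\bullet$ {\bf Step 3} (Identification). Let $R=\max\{|x|:x\in\supp\mu\}$, which is positive because $\mu$ has no atoms. The whole circle $\pa B_R$ lies in the support, so $K\star\mu=M_0x$ there. Since $\nabla\cdot K=|z|^{-1}$, the divergence theorem yields
\[
\int_{B_R}V\,dx=2M_0|B_R| .
\]
By \eqref{flat} and (P1), $V\le2M_0$ everywhere. Hence $V=2M_0$ Lebesgue almost everywhere in $B_R$. Using (P3), we get
\[
2M_0^2=\int V[\mu]\,d\sigma_R=\int V[\sigma_R]\,d\mu=\frac{\pi M_0^2}{2R}.
\]
So $R=\pi/4$. The Newtonian energies of $\mu$ and of $\sigma_R$ both equal $2M_0^2$, as does their mutual energy. By (P2), $\mu=\sigma_R=\rho_\infty$.
\end{proof}

To control the support we need one more lemma. It holds for every mass.

\begin{lemma}\label{lem_trap}
For $M_0,\delta>0$ there is $\varepsilon>0$ with the following property. Let $f$ be a global regular solution with compactly supported datum, and suppose that $\mw_2(\rho(t),\rho_\infty)\le\varepsilon$ for all large $t$. Then, for all large $t$,
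\[
\dist(x,\Omega_\infty)+|v|\le\delta\qquad\mbox{on }\supp f(t).
\]
\end{lemma}

\begin{proof}
Coupling $\rho$ with $\rho_\infty$ and using \eqref{K1}, we find for every $s>0$
\[
|K\star\rho-K\star\rho_\infty|(x)\le2\rho_\infty(B_s(x))+\frac2s\,\mw_1(\rho,\rho_\infty).
\]
So $F[\rho]\to\nabla\Phi_\infty$ uniformly when $\rho\to\rho_\infty$ in $\mw_2$.

Suppose that the lemma fails for $\varepsilon=1/k$, $k\ge1$. By \eqref{conf} we find solutions $f_k$, times $t_k>k$ and characteristics $\eta_k$ such that, on $[t_k-k,t_k+k]$,
\[
\mw_2(\rho_k,\rho_\infty)\le\frac1k,\qquad|\eta_k|+|\eta_k'|\le C_0+1 ,
\]
while $\dist(\eta_k,\Omega_\infty)+|\eta_k'|>\delta$ at time $t_k$. A subsequence of $\eta_k(t_k+\cdot)$ converges locally in $\mc^1$ to a solution of $y''+y'=-\nabla\Phi_\infty(y)$, with $y$ and $y'$ bounded on $\R$.

The energy $\frac12|y'|^2+\Phi_\infty(y)$ is bounded and has derivative $-|y'|^2$. Hence $y'\in L^2(\R)$. Along some sequence $s_j\to-\infty$, the curves $y(s_j+\cdot)$ therefore converge locally in $\mc^1$ to an equilibrium. By Lemma \ref{lem_min}, this equilibrium has energy $\min\Phi_\infty$. The energy is nonincreasing, so it equals this minimum at all times. Thus $y(0)\in\overline\Omega_\infty$ and $y'(0)=0$, a contradiction.
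\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Appendix A shows that the solution exists, is regular and is unique. By \eqref{hess}, Proposition \ref{prop_limit} applies with $M=M_0$ and $\mathcal K=\R^2$. Together with Proposition \ref{prop_rigid} and \eqref{kin0}, it gives times $t_k\to\infty$ with $f(t_k)\to f_\infty$.

The energy is continuous for $\mw_2$ and nonincreasing in time, so $\me(f(t))\to\me(f_\infty)$. Every limit point of the orbit is therefore a minimizer with centre $\Gamma$, and equals $f_\infty$ by Lemma \ref{lem_min}. The orbit is relatively compact, so it converges.

For compactly supported data, Lemma \ref{lem_trap} places $\supp f(t)$ in any given neighborhood of $\overline\Omega_\infty\times\{0\}$ for large $t$. Conversely, every ball centred on this compact set has positive $f_\infty$-mass, so it meets $\supp f(t)$ for large $t$. This proves the Hausdorff convergence.
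\end{proof}

\begin{corollary}\label{cor_mf}
Let $f$ be as in Theorem \ref{thm_main}. Let $f^N$ be the empirical measures of any solutions of \eqref{part} such that $\mw_2(f^N(0),f_0)\to0$. Then
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \mw_2\big(f^N(t),f(t)\big)=0 .
\]
\end{corollary}

\begin{proof}
By \eqref{conf}, the second moments of $f^N(t)$ are uniformly integrable in $N$ and $t$. The family $\{f^N(t)\}$ is thus relatively compact for $\mw_2$. By Proposition \ref{prop_stab}, the convergence holds uniformly on bounded time intervals.

It remains to consider a sequence $t_N\to\infty$ and a limit point $g$ of $f^N(t_N)$. Its centre is $\Gamma$. For every $T$, \eqref{energy} gives
\[
\me(g)\le\lim_{N\to\infty}\me(f^N(T))=\me(f(T)).
\]
Letting $T\to\infty$ and using Lemma \ref{lem_min}, we find $g=f_\infty$. Since $f(t_N)\to f_\infty$ as well, the corollary follows.
\end{proof}

The hypothesis holds almost surely for independent samples of $f_0/M_0$. For monokinetic data satisfying \eqref{thr}, the corollary derives \eqref{euler} from the particle system on the whole half-line $t\ge0$.

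\begin{remark}
Some non-degeneracy of the data is needed in Theorem \ref{thm_main}. If all positions and velocities initially lie on one line through the origin, then \eqref{lag} has a solution which stays on that line.
\end{remark}

\begin{remark}
Let $d\ge3$, $M_0\le\frac14$, and let $f_0$ be admissible and rotation invariant. Then $\rho(t)$ converges to the uniform measure on a sphere.

Indeed, the measure $\mu$ in Proposition \ref{prop_limit} is radial and has no atoms. We have
\[
F[\mu](x)=\Big(M_0-\frac{d-1}{d}A(|x|)\Big)x ,
\]
where $A(r)$ is the mean of $V[\mu]$ over $B_r$. The kernel $|z|^{-1}$ is superharmonic. So $A$ is nonincreasing, and it decreases strictly once $\mu(B_r)>0$. Hence $\mu$ is carried by one sphere, whose radius is fixed by $F[\mu]=0$, and $W\star\mu$ is minimal there. The energy argument in Lemma \ref{lem_min} and Theorem \ref{thm_main} then applies unchanged.

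Without symmetry, Step 1 of Proposition \ref{prop_rigid} fails, because $V$ can be finite on hypersurfaces. We leave this case open.
\end{remark}

\section{Convergence in the underdamped regime}

In Case C the bound $\nabla F\le M_0I$ is too weak for Lemma \ref{lem_cone}. Near the minimizer, however, the positivity of the kernel $\nabla K$ gives a better bound, however rough the density is.

\begin{theorem}\label{thm_C}
Let $d=2$ and $M_0>0$. There is $\varepsilon_0>0$, depending only on $M_0$, with the following property. If $f_0$ is bounded and compactly supported, and
\[
\me(f(t))<\me(f_\infty)+\varepsilon_0\qquad\mbox{for some }t\ge0 ,
\]
then the conclusions of Theorem \ref{thm_main} and Corollary \ref{cor_mf} hold.
\end{theorem}

\begin{proof}
Take $\Gamma=0$. Let $\chi:\R_+\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Set
\[
Q_s[\rho](x)=\int\chi\Big(\frac{|x-y|}s\Big)\nabla K(x-y)\,\rho(dy).
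\]
Then $Q_s\le Q$ as symmetric matrices, and the kernel of $Q_s$ is bounded and Lipschitz.

Formula \eqref{profile} gives $\rho_\infty(B_r(x))\le Cr^{3/2}$. Hence $|Q[\rho_\infty]-Q_s[\rho_\infty]|\le Cs^{1/2}$. By Lemma \ref{lem_min} and \eqref{hess}, $Q[\rho_\infty]=M_0I$ in $\Omega_\infty$. We can therefore fix $s$ such that $Q_s[\rho_\infty]\ge(M_0-\frac18)I$ in $\Omega_\infty$.

By the Lipschitz continuity of the kernel, there is $\delta>0$ such that every bounded density with $\mw_2(\rho,\rho_\infty)\le\delta$ satisfies
\begin{equation}\label{loc}
\nabla F[\rho]\le M_0I-Q_s[\rho]\le\tfrac14I\qquad\mbox{on }\mathcal K:=\{\dist(x,\Omega_\infty)\le\delta\}.
\end{equation}
Let $\varepsilon\le\delta$ be given by Lemma \ref{lem_trap}.

The measures with mass $M_0$, centre $0$ and support in $\{|x|+|v|\le C_0\}$ form a compact set. By Lemma \ref{lem_min} we can choose $\varepsilon_0$ such that those with energy at most $\me(f_\infty)+\varepsilon_0$ lie within distance $\varepsilon/2$ of $f_\infty$. By \eqref{energy} and \eqref{conf}, this applies to all limit points of our solution. Hence $\mw_2(\rho(t),\rho_\infty)\le\varepsilon$ for large $t$.

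Lemma \ref{lem_trap} now gives a time $t_0$ after which $\supp\rho(t)\subset\mathcal K$ and \eqref{loc} holds. The function $f(t_0)$ is bounded and compactly supported, so it satisfies \eqref{adm} with $u_0=0$. Proposition \ref{prop_limit} thus applies from time $t_0$, with $M=\frac14$. The remaining parts of the proofs of Theorem \ref{thm_main} and Corollary \ref{cor_mf} do not use the size of the mass.
\end{proof}

\appendix
\section{Existence and stability of regular solutions}

\begin{theorem}\label{thm_ex}
Let $d\ge2$. Suppose either that $M_0\le\frac14$ and $f_0$ is admissible, or that $f_0$ is bounded and compactly supported. Then there is a global regular solution with datum $f_0$. In the second case, $f(t)$ is bounded and compactly supported for every $t$.
\end{theorem}

\begin{proof}
Fix $T>0$. Let $c$ solve $c''+c'=0$, with the initial position and velocity of the centre of mass. Let $X$ be the complete metric space of $\mw_1$-continuous curves $\rho$ on $[0,T]$ with mass $M_0$ and $\|\rho(t)\|_{L^\infty}\le L$. For $\rho\in X$, solve \eqref{char} with
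\[
F=M_0(x-c(t))-K\star\rho .
\]
Transport $f_0$ by this flow, and call the resulting spatial density $\mathcal T\rho$.

$\bullet$ {\bf Step 1} (Uniform bounds). In the first case $\nabla F\le M_0I$, so each stream satisfies \eqref{expand} by Lemma \ref{lem_cone}. Then \eqref{adm} gives $\mathcal T\rho\le\nu(\R^d)e^{-d\lambda_2T}$.

In the second case, Liouville's formula bounds the transported function by $e^{dT}\|f_0\|_{L^\infty}$. Its support is bounded independently of $\rho$, because $|K\star\rho|\le M_0$. In both cases $\mathcal T$ maps $X$ into itself if $L$ is large enough.

$\bullet$ {\bf Step 2} (Contraction). For $\rho_1,\rho_2\in X$, inequality \eqref{K1} gives
\[
\int|K\star\rho_1-K\star\rho_2|\,d(\mathcal T\rho_1)\le2\|V[\mathcal T\rho_1]\|_{L^\infty}\mw_1(\rho_1,\rho_2).
\]
The fields are uniformly Lipschitz. Gronwall's inequality in $L^1(f_0)$ therefore yields
\[
\mw_1(\mathcal T\rho_1,\mathcal T\rho_2)(t)\le C\int_0^t\mw_1(\rho_1,\rho_2)\,ds .
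\]
An iterate of $\mathcal T$ is thus a contraction, and $\mathcal T$ has a fixed point.

$\bullet$ {\bf Step 3} (Conclusion). The centre of mass $\tilde c$ of the fixed point solves $\tilde c''+\tilde c'=-M_0(\tilde c-c)$, with the same initial data as $c$. Hence $\tilde c=c$, and \eqref{lag} holds. The solutions obtained for different $T$ agree by the next proposition.
\end{proof}

The following is a weak--strong version of the estimate of Dobrushin \cite{D}.

\begin{proposition}\label{prop_stab}
Let $\bar f$ be a regular solution on $[0,T]$, and let $f$ be any Lagrangian solution with the same mass. Then
\[
\mw_1(f(t),\bar f(t))\le Ce^{Ct}\,\mw_1(f(0),\bar f(0))\qquad\mbox{for }0\le t\le T ,
\]
where $C$ depends only on $d$, $M_0$ and $\sup_{t\le T}\|\bar\rho(t)\|_{L^\infty}$.
\end{proposition}

\begin{proof}
The curves of $\bar f$ are determined by their initial values. Using an optimal coupling of the data, we may therefore index both solutions by the same space $(Z,m)$. Put $\Delta=|\eta-\bar\eta|$.

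Inequality \eqref{K1} remains true for $\bar z=0$ if $K(0)$ is replaced by any vector of length at most one. Consequently
\[
\iint|\kappa-\bar\kappa|\,dm\,dm\le2\iint\frac{\Delta(z)+\Delta(y)}{|\bar\eta(z)-\bar\eta(y)|}\,m(dz)m(dy)\le4\|V[\bar\rho]\|_{L^\infty}\int\Delta\,dm .
\]
The other terms in \eqref{lag} are linear. Gronwall's inequality for $\int(|\eta-\bar\eta|+|\eta'-\bar\eta'|)\,dm$ finishes the proof.
\end{proof}

\end{document}
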